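\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\db}{\bar\partial}
\newcommand{\blowup}{\overline{\bC P^2}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Blowups of numerical Godeaux surfaces and the linear Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} {\sl A surface of general type whose minimal model has
$K^2=1$ never has the diffeomorphism type of a rational surface. We deduce
this known theorem from linear elliptic theory and a finite--dimensional
fixed point argument. Neither Donaldson nor Seiberg--Witten invariants are
used, and no nonlinear differential equation is solved.

The same method recovers Kotschick's restriction on spheres of square $-1$
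in blowups of numerical Godeaux surfaces.}

\bigskip\bigskip

\centerline{\bf \'Eclat\'ees des surfaces num\'eriquement de Godeaux}
\centerline{\bf et \'equation de Dirac lin\'eaire}

\bigskip
\noindent
{\bf R\'esum\'e:} {\sl Une surface de type g\'en\'eral dont le mod\`ele
minimal v\'erifie $K^2=1$ n'a jamais le type diff\'erentiable d'une surface
rationnelle. Nous d\'eduisons ce th\'eor\`eme connu de la th\'eorie
elliptique lin\'eaire et d'un argument de point fixe en dimension finie.

La m\^eme m\'ethode redonne la restriction de Kotschick sur les sph\`eres de
carr\'e $-1$.}

\bigskip\bigskip

\noindent
{\bf Version fran\c{c}aise abr\'eg\'ee:}
Les deux \'enonc\'es suivants sont d\'emontr\'es dans \cite{K} \`a l'aide des
invariants de Donaldson. Ils r\'esultent aussi de la th\'eorie de
Seiberg--Witten \cite{OT}, \cite{FM}.

\medskip
\noindent
{\bf Th\'eor\`eme 1.} {\it Soit $Y$ une surface minimale de type g\'en\'eral
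avec $K_Y^2=1$. Ni $Y$ ni ses \'eclat\'ees n'ont le type diff\'erentiable
d'une surface rationnelle.}

\medskip
\noindent
{\bf Th\'eor\`eme 2.} {\it Dans une \'eclat\'ee d'une surface num\'eriquement
de Godeaux $Y$, la classe d'une sph\`ere lisse plong\'ee de carr\'e $-1$
n'appartient jamais \`a $H^2(Y,\bZ)$.}

\medskip
Nous les ramenons \`a une in\'egalit\'e entre classes canoniques, que nous
\'etablissons directement. Un lemme de point fixe fournit des spineurs
harmoniques de norme $1$ dont les $2$--formes associ\'ees sont presque
ferm\'ees. Par le th\'eor\`eme de Rellich, une sous-suite de ces formes
converge vers une forme harmonique non nulle, et la formule de Weitzenb\"ock
donne l'in\'egalit\'e. Il n'est n\'ecessaire de faire converger ni les
spineurs ni les connexions.

\bigskip\bigskip\bigskip

A {\sl numerical Godeaux surface} is a minimal surface of general type with
$K^2=1$ and $p_g=q=0$. The simply connected ones, first constructed by Barlow
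\cite{Barlow}, are homeomorphic to the plane blown up in eight points.
Kotschick \cite{Invent} and Okonek--Van de Ven \cite{OV} showed that for
Barlow's surfaces there is no diffeomorphism, and Pidstrigach \cite{Pid}
treated all simply connected numerical Godeaux surfaces. Blowups were handled
by Kotschick \cite{K} and by Friedman--Qin \cite{FQ}. All these papers use
Donaldson theory. Shorter arguments, based on the Seiberg--Witten invariants,
were then found by Okonek--Teleman \cite{OT} and Friedman--Morgan \cite{FM}.

The proof below needs neither theory. Its analytic ingredients are the
Fredholm property and regularity for linear elliptic operators, Hodge theory,
the Weitzenb\"ock formula, and Rellich's theorem that
$W^{1,1}\hookrightarrow L^1$ is compact on a closed manifold.

We use the same letter for a closed form and its class, and we recall two
elementary facts about a closed oriented $4$--manifold. First, if $b^+=1$,
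the cone of real classes of positive square has two components. The product
of two such classes is positive if they lie in the same component, and
negative otherwise. Second, if $E$ is the class of a smoothly embedded sphere
of square $-1$, the reflection $x\mapsto x+2(x\cdot E)E$ is induced by an
orientation--preserving diffeomorphism, obtained from complex conjugation on
the corresponding summand $\blowup$.

\begin{thm}
Let $Y$ be a minimal surface of general type with $K_Y^2=1$, for instance a
numerical Godeaux surface, and let $X$ be obtained from $Y$ by $k\geq 0$
successive blowups. Then no rational surface is diffeomorphic to $X$.
\end{thm}

\begin{proof}
Assume there is a diffeomorphism from $X$ to a rational surface $R$. Then
$b_1(X)=0$, and Noether's formula gives $b^-(X)=8+10p_g+k>1=b^+(R)$. So the
diffeomorphism preserves orientations, and $b^+(X)=1$.

The surface $R$ maps birationally onto $\bC P^2$ or a Hirzebruch surface. The
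pullback of a line or of a fibre is nef and has negative product with $K_R$.
Adding a large multiple of it to an ample class gives a K\"ahler class whose
product with $K_R$ is negative. Hence the smooth manifold $X$ carries a
second complex structure $J_1$, with canonical class $K_1$ and a K\"ahler
form $\omega_1$, such that
\[
K_1\cdot\omega_1<0 .
\]

Fix a K\"ahler form $\omega_0$ for the original complex structure. We have
$X\cong Y\#k\blowup$ and $K_X=K_Y+E_1+\dots+E_k$, where the $E_i$ are classes
of spheres of square $-1$, orthogonal to each other and to $K_Y$. The class
$K_Y$ has positive square and an effective positive multiple, so it lies in
the component of the positive cone containing $\omega_0$.

Replacing $(J_1,\omega_1)$ by $(-J_1,-\omega_1)$ if necessary, we put
$\omega_1$ in this component too. Next we pull $(J_1,\omega_1)$ back by the
reflections in those $E_i$ for which $E_i\cdot\omega_1<0$. They fix $K_Y$,
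and so preserve the component. Neither operation changes $K_1\cdot\omega_1$.
Now $\omega_0\cdot\omega_1>0$ and
\[
K_X\cdot\omega_1\ \geq\ K_Y\cdot\omega_1\ >\ 0\ >\ K_1\cdot\omega_1 ,
\]
which Lemma 1 below forbids.
\end{proof}

\begin{lem}
Let $X$ be a closed connected oriented $4$--manifold with $b_1=0$ and
$b^+=1$. Consider two K\"ahler structures on $X$ inducing its orientation,
with K\"ahler forms $\omega_0,\omega_1$ and canonical classes $K_0,K_1$. If
$\omega_0\cdot\omega_1>0$, then $K_0\cdot\omega_1\leq K_1\cdot\omega_1$.
\end{lem}

\begin{proof}
Join the two K\"ahler metrics by $g_t=(1-t)g_0+tg_1$, $0\leq t\leq 1$, and
let $s_t$ be the scalar curvature of $g_t$. Types of forms and $\db$ refer to
the complex structure belonging to $\omega_0$, which has $p_g=q=0$ by
hypothesis. We begin with standard facts about Dirac operators, for which see
\cite{Morgan}.

The canonical Spin$^c$ structure of $(g_0,\omega_0)$ has spinor bundles
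$S^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $S^-=\Lambda^{0,1}$. These
Hermitian bundles serve for every $g_t$, if we compose Clifford
multiplication with the positive symmetric isometry
$(T^*X,g_t)\to(T^*X,g_0)$. On $\det S^+$, the anticanonical bundle, we keep
the Chern connection of $g_0$. Its curvature is $2i\kappa$, where $\kappa$ is
a closed real form in the class $\pi K_0$. This connection and the
Levi-Civita connection of $g_t$ determine a spinor connection $\nabla_t$. For
a smooth real $1$--form $a$, put $\nabla_{t,a}=\nabla_t+ia$, and let
\[
D_{t,a}\colon W^{1,2}(S^+)\longrightarrow L^2(S^-)
\]
be its Dirac operator. Then $D_{0,a}=\sqrt2\,(\db_a+\db_a^*)$, where
$\db_a=\db+ia^{0,1}$. By continuity every $D_{t,a}$ has the same complex
index as $D_{0,0}$, namely $1-q+p_g=1$.

A section $\psi$ of $S^+$ defines a real $g_t$--self-dual $2$--form
$\sigma_t(\psi)$ by
$\langle\sigma_t(\psi),\theta\rangle=\langle i\theta\cdot\psi,\psi\rangle$
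for all real $2$--forms $\theta$. With norms, volume and Levi-Civita
connection $\nabla$ taken from $g_t$, we have for smooth $\psi$
\begin{equation}\label{sigma}
|\sigma_t(\psi)|=\sqrt2\,|\psi|^2,\qquad
|\nabla\sigma_t(\psi)|\leq c\,|\psi|\,|\nabla_{t,a}\psi| .
\end{equation}
The inequality is the Leibniz rule for the unitary Clifford connection
$\nabla_{t,a}$. Its constant $c$ is universal, and in particular {\sl does
not depend on $a$}. The Weitzenb\"ock formula reads
\begin{equation}\label{W}
\|D_{t,a}\psi\|^2=\|\nabla_{t,a}\psi\|^2+\frac14\int s_t|\psi|^2
+\int(\kappa+da)\wedge\sigma_t(\psi),
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm.

For $t=0$, the form $i\omega_0$ acts on the two summands of $S^+$ by $2$ and
$-2$, and the self-dual forms orthogonal to $\omega_0$ interchange the
summands. Let $\tau$ be the involution of the bundle $\Lambda^+_{g_0}$ which
fixes $\omega_0$ and is $-1$ on its orthogonal complement. Then
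\begin{equation}\label{flip}
\langle\sigma_0(\alpha,\beta),\omega_0\rangle=2(|\alpha|^2-|\beta|^2),\qquad
\sigma_0(\alpha,-\beta)=\tau\sigma_0(\alpha,\beta).
\end{equation}

Let $V$ be the space of smooth real $g_0$--coclosed $1$--forms. Since $b_1=0$
and $b^+=1$, Hodge theory shows that $d^+$ maps $V$ bijectively onto the
space of smooth $g_0$--self-dual forms which are $L^2$--orthogonal to
$\omega_0$. The latter space is preserved by $\tau$. So $V$ has an inner
product and an orthogonal involution, defined using $g_0$ by
\[
(a,b)=\int d^+a\wedge d^+b,\qquad d^+(\tau a)=\tau(d^+a).
\]
Choose a $C^1$--dense sequence $b_1,b_2,\dots$ in $V$, and let $V_n$ be the
finite--dimensional space spanned by the $b_j$ and $\tau b_j$ with $j\leq n$.
For each $n\geq1$ we look for $t\in[0,1]$, $a\in V_n$ and $\psi$ such that
\begin{equation}\label{eq}
D_{t,a}\psi=0,\qquad\|\psi\|=1,\qquad
(a,b)=n\int db\wedge\sigma_t(\psi)\quad\text{for all }b\in V_n .
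\end{equation}
Such a $\psi$ is smooth, by linear elliptic regularity. We set
\[
h(t,\psi)=\int\omega_0\wedge\sigma_t(\psi).
\]

\medskip
\noindent
{\sl Step 1. A solution of \eqref{eq} with $t=0$ has $h>0$.}

Write $\psi=(\alpha,\beta)$ and $\psi'=(\alpha,-\beta)$. The splitting of
$S^+$ is parallel for $\nabla_{0,a}$, so
$\|\nabla_{0,a}\psi'\|=\|\nabla_{0,a}\psi\|$. The form $\kappa$ has type
$(1,1)$, so $\tau$ fixes its self-dual part. Subtracting \eqref{W} for $\psi$
from \eqref{W} for $\psi'$, and using \eqref{flip} and \eqref{eq}, we
therefore get
\[
\|D_{0,a}\psi'\|^2=\int d(\tau a-a)\wedge\sigma_0(\psi)
=\frac1n(a,\tau a-a)=-\frac1{2n}(\tau a-a,\tau a-a).
\]
Hence $D_{0,a}\psi'=0$ and $\tau a=a$. The first equation, together with
$D_{0,a}\psi=0$, gives $\db_a^*\beta=0$. The second gives $\db a^{0,1}=0$.
As $q=0$, there is a complex function $u$ with $ia^{0,1}=\db u$, and then
$\db_a=e^{-u}\circ\db\circ e^{u}$. As $p_g=0$, it follows that
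$\db_a\colon\Omega^{0,1}\to\Omega^{0,2}$ is onto. Thus $\beta=0$, and $h=2$
by \eqref{flip}.

\medskip
\noindent
{\sl Step 2. For every $n$, \eqref{eq} has a solution such that either
$h=0$, or $h>0$ and $t=1$.}

Given $t$ and a point $[\psi]$ of the projective space of $W^{1,2}(S^+)$,
normalize $\psi$ to have $L^2$ norm $1$ for $g_t$. Define
$\mu(t,\psi)\in V_n$ by
\[
(\mu(t,\psi),b)=n\int db\wedge\sigma_t(\psi)\quad\text{for all }b\in V_n.
\]
Both $h$ and $\mu$ are continuous functions of $(t,[\psi])$. Since
$\int|\sigma_t(\psi)|=\sqrt2$, all values of $\mu$ lie in some closed ball
$B_n\subset V_n$. Let $r\colon\bR\to[0,1]$ be the nearest point retraction,
and put
\[
f(t,a,[\psi])=\bigl(r(t+h(t,\psi)),\ \mu(t,\psi)\bigr)\in[0,1]\times B_n .
\]
Lemma 2 below provides $(t,a)\in[0,1]\times B_n$ and $[\psi]$ with
$D_{t,a}\psi=0$ and $f(t,a,[\psi])=(t,a)$. This is a solution of \eqref{eq}
with $r(t+h)=t$. If $h>0$, this forces $t=1$. If $h<0$, it forces $t=0$,
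contrary to Step~1.

\medskip
\noindent
{\sl Step 3. The limit $n\to\infty$.}

Let $(t_n,a_n,\psi_n)$ be the solutions found in Step 2, and put
$\sigma_n=\sigma_{t_n}(\psi_n)$. Taking $b=a_n$ in \eqref{eq} turns \eqref{W}
into
\begin{equation}\label{energy}
\|\nabla_{t_n,a_n}\psi_n\|^2+\frac{(a_n,a_n)}{n}
=-\frac1{4\sqrt2}\int s_{t_n}|\sigma_n|-\int\kappa\wedge\sigma_n .
\end{equation}
The right side is bounded, because $\int|\sigma_n|=\sqrt2$. So both terms on
the left are bounded. By \eqref{sigma} and the Cauchy--Schwarz inequality,
the $\sigma_n$ are bounded in $W^{1,1}$; here the norms defined by the
various $g_t$ are uniformly equivalent. By Rellich's theorem we may pass to a
subsequence along which $t_n\to t$ and $\sigma_n\to\eta$ in $L^1$. The form
$\eta$ is $g_t$--self-dual, and it is non--zero because $\int|\eta|=\sqrt2$.

Since $(a_n,a_n)=O(n)$, we have for each $j$
\[
\int db_j\wedge\eta=\lim\frac{(a_n,b_j)}{n}=0 .
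\]
The $db_j$ are $C^0$--dense in the smooth exact $2$--forms, so $\eta$ is
weakly closed. Being self-dual, it is also weakly coclosed, hence smooth and
harmonic. In particular $\eta\cdot\eta>0$, and $b^+=1$ implies
$\omega_0\cdot\eta\neq0$.

Now $\omega_0\cdot\eta=\lim h(t_n,\psi_n)$. By Step 2 this limit is therefore
positive, and $t_n=1$ for all large $n$ in the subsequence. Thus $\eta$ is a
self-dual harmonic form for $g_1$, that is, a constant multiple of
$\omega_1$. The multiple is positive because $\omega_0\cdot\omega_1>0$. The
right side of \eqref{energy} is non--negative, and $|\omega_1|=\sqrt2$, so in
the limit
\[
\frac14\int s_1+\pi K_0\cdot\omega_1\leq0 .
\]
The total scalar curvature of the K\"ahler metric $g_1$ is
$\int s_1=-4\pi K_1\cdot\omega_1$, and the Lemma follows.
\end{proof}

It remains to prove the variant of Brouwer's theorem used in Step 2.

\begin{lem}
Let $C\subset\bR^N$ be compact, convex and non--empty. Let
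$D_x\colon\cH\to\cH'$, $x\in C$, be a norm--continuous family of Fredholm
operators of index $1$ between complex Hilbert spaces, and let
$f\colon C\times\bP(\cH)\to C$ be continuous. Then there is a pair
$(x,[\psi])$ with $D_x\psi=0$ and $f(x,[\psi])=x$.
\end{lem}

\begin{proof}
Take a closed ball $B$ about $0$ containing $C$ in its interior. Extend $D$
and $f$ to $x\in B$ by composing with a retraction $B\to C$. It suffices to
find a solution with $x\in B$, because $f$ still takes values in $C$.

By compactness there is a subspace $U\subset\cH'$, of finite dimension $m$,
with $U+\operatorname{im}D_x=\cH'$ for all $x$. The spaces $D_x^{-1}(U)$ form
a vector bundle of rank $m+1$ over $B$. After we trivialize it, the $D_x$
restrict to a continuous family of linear maps $L_x\colon\bC^{m+1}\to\bC^m$,
and $f$ restricts to a map $B\times\bC P^m\to C$. We need a zero of the
section
\[
(x,[z])\longmapsto\bigl(L_xz,\ x-f(x,[z])\bigr),\qquad z=(z_0,\dots,z_m),
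\]
of the bundle $\mathcal O(1)^{\oplus m}\oplus\bR^N$ over $B\times\bC P^m$.
The real rank of this bundle equals the dimension of its base. Deform the
section linearly to $((z_1,\dots,z_m),x)$. During the deformation the second
component has no zero with $x\in\partial B$. The final section has exactly
one zero, and it is transverse. So the relative Euler number is odd, and the
original section vanishes somewhere.
\end{proof}

Several parts of this argument are borrowed. The reduction of Theorem 1 to
Lemma 1 is a version of the positive cone argument of \cite{OT} and
\cite{FM}, and K\"ahler metrics of positive total scalar curvature are used
for the same purpose in \cite{OT}. The statement of Lemma 1 is known, even
for symplectic forms, as a consequence of Taubes's work \cite{Taubes} on the
Seiberg--Witten invariants; see Li--Liu \cite[Theorem 2.4]{LL}. The curvature
inequality ending Step 3 is a case of one that LeBrun \cite{LeBrun} derived
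from those invariants by letting a perturbation tend to infinity. His
treatment of equality also uses the Leibniz estimate in \eqref{sigma}. The
system \eqref{eq} is modelled on the Seiberg--Witten equations, and the use
of \eqref{W} and the sign change in Step 1 come from Witten \cite{Witten}.
Finite--dimensional approximation was brought into the subject by Furuta
\cite{Furuta} and Bauer--Furuta \cite{BF}. Lemma 2 is a complex Fredholm
analogue of the fixed point theorems of \cite{HMM} and \cite{HLM}, and its
proof follows the Euler number method of \cite{HMM}.

What appears to be new is to normalize the spinor, to keep only finitely many
components of the curvature equation, and to take a limit of the $2$--forms
$\sigma_n$ alone. No convergence of the connections or of the spinors is
needed. This is the source of the simplification. The brief proof in
\cite{OT} presupposes the Seiberg--Witten invariants, and with them the gauge
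quotient, generic transversality, the compactness theorem with its maximum
principle and nonlinear bootstrapping, and invariance within a chamber. It
also presupposes the identification of K\"ahler monopoles with divisors and a
smoothness criterion for their moduli space. The method of \cite{BF} avoids
transversality but still rests on the nonlinear compactness estimates. Here
the proofs of Lemmas 1 and 2 replace all of this.

Lemma 1 also gives the result of \cite{K} on embedded spheres.

\begin{thm}
Let $X$ be a blowup of a numerical Godeaux surface $Y$. The class of a
smoothly embedded sphere of square $-1$ in $X$ never lies in the subgroup
$H^2(Y,\bZ)$ of $H^2(X,\bZ)$.
\end{thm}

\begin{proof}
Suppose that $F\in H^2(Y,\bZ)$ is such a class. The integer
$d=K_X\cdot F=K_Y\cdot F$ is odd, because $K_Y$ is characteristic, and we
orient the sphere so that $d>0$. As $K_Y$ is nef, adding a large multiple of
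it to an ample class on $X$ gives a K\"ahler class $\omega_1$ with
$F\cdot\omega_1>0$. Pull this K\"ahler structure back by the reflection in
$F$, and call the resulting K\"ahler form $\omega_0$. Then $K_1=K_X$,
$K_0=K_X+2dF$, and
\[
\omega_0\cdot\omega_1=\omega_1^2+2(F\cdot\omega_1)^2>0,\qquad
(K_0-K_1)\cdot\omega_1=2d\,F\cdot\omega_1>0 .
\]
By Lemma 1 this is impossible.
\end{proof}

\noindent
Since Lemma 1 asks only for $b_1=0$ and $b^+=1$, the surface $Y$ in Theorem 2
need not be simply connected.

\end{document}
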